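\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\lav}{\left\langle}
\newcommand{\rav}{\right\rangle}
\newcommand{\eq}[1]{~(\ref{#1})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title[Random Minima on Hypercubic Lattices]{Random Minima on Hypercubic Lattices: Critical Fugacity and Equation of State in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study landscapes of independent site energies on $\Z^d$, weighted by a fugacity $z$ for each local minimum. Sollich, Majumdar and Bray located the ordering transition of this model on the Bethe lattice. We prove that on $\Z^d$ it occurs at $z_{\rm c}=2+(2+o(1))/d$, so that their prediction is exact up to and including the coefficient of $1/d$. For any $\epsilon>0$ and large $d$, the Gibbs state is unique for $1<z\le 2+(2-\epsilon)/d$, and there is sublattice order for all $z\ge 2+(2+\epsilon)/d$. We also obtain the limiting equation of state, both in the window of width $1/d$ around the transition and above it. The derivation maps the landscape to a gas of continuous spins. Order then follows from an infrared bound and the convexity of the free energy, and uniqueness from an exact sum rule and a bound on the shape of the response to boundary conditions.
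\end{abstract}

\section{Introduction}

One of the first things one wants to know about a rugged energy landscape is how many local minima it has and how they are arranged. The simplest lattice setting for this question is the random minima model~\cite{MM}, which is closely related to the statistics of peaks in random permutations~\cite{Stembridge,Oshanin}. Each site $i$ carries an independent energy $E_i$, and is a minimum if $E_i<E_j$ for all its neighbours $j$. Only the ranking of the energies matters, so they can be taken uniform on $[0,1]$. Weighting a landscape with $M$ minima by $z^M$ defines a statistical mechanical model. As two minima cannot be adjacent, a large fugacity $z$ should drive them onto one sublattice. Numerical evidence for such a transition on the square lattice, due to Derrida, is reported in~\cite{Oshanin}.

Sollich, Majumdar and Bray~\cite{SMB} solved the model on the Bethe lattice of connectivity $\mu+1$. For large $\mu$ they found a transition at $z_{\rm c}=2+4/\mu+O(\mu^{-2})$. Around it, at $z=2+\tilde z/\mu$, the density $\rho$ of minima on either sublattice is such that $u=1-2e^{-\mu\rho/2}$ obeys $u=\tanh(\tilde zu/4)$. At fixed $z>2$ the two densities tend to $(z-2)/(z-1)$ and $0$, as in a two-box mean field theory. Their recursion relies on the absence of loops, and so does not say which of these results survive on a Euclidean lattice.

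For the related hard sphere lattice gas the corresponding question was settled only recently. Weitz~\cite{Weitz} proved uniqueness of the Gibbs state on $\Z^d$ below the Bethe threshold, which is asymptotically $e/(2d)$. Galvin and Kahn~\cite{GK} showed that order sets in at a fugacity tending to zero. Hadas and Peled~\cite{HP} reduced the bound to $O(\ln d/d)$, and Keevash~\cite{Keevash} reached $(e+o(1))/(2d)$. These results do not transfer to random minima. Weitz's theorem concerns spins with two states, whereas here the variables are continuous. Moreover, we will see that the leading order mean field equation has a whole family of solutions throughout the transition region. The choice among them is made by free energy differences of order $d^{-2}$ per site.

The aim of this paper is to establish the Bethe lattice picture on $\Z^d$ for large $d$, with the exact constant in the critical fugacity. Write $\Delta=2d$ for the coordination number. A Gibbs state is a law for the energies such that, given the energies outside any finite set, those inside have density proportional to $z^M$. Here $M$ counts the minima in the set and on its outer boundary. For $z>1$ there is a Gibbs state that is most favourable to minima on the even sublattice (Sec.~\ref{sec:states}). Let $\rho$ and $\bar\rho$ be the probabilities in this state that an even or an odd site is a minimum. We prove the following.

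\begin{enumerate}
\item[(A)] For every $\epsilon>0$ and all $d\ge d_0(\epsilon)$,
\bea
\fl \mbox{the Gibbs state is unique} &\quad& \mbox{for all } 1<z\le 2+(4-\epsilon)/\Delta, \label{A1}\\
\fl \rho>\bar\rho,\ \mbox{so it is not unique,} &\quad& \mbox{for all } z\ge 2+(4+\epsilon)/\Delta. \label{A2}
\eea
\item[(B)] If $d\to\infty$ with $\Delta(z-2)\to\tilde z\in\R$, then
\be
\Delta\rho\to 2\ln(1+e^{a}),\qquad \Delta\bar\rho\to 2\ln(1+e^{-a}),
\label{B}
\ee
where $a$ is the largest solution of $2a=\tilde z\tanh(a/2)$. With $u=\tanh(a/2)$ this is the equation of state quoted above.
\item[(C)] If $d\to\infty$ at fixed $z>2$, then $\rho\to(z-2)/(z-1)$ and $\bar\rho\to0$.
\end{enumerate}

We begin in Sec.~\ref{sec:gas} by mapping the landscape to a lattice gas with continuous spins, for which we derive an exact sum rule. Sec.~\ref{sec:MF} treats the ordered phase, first around and then above the transition, and proves (B), (C) and\eq{A2}. Sec.~\ref{sec:unique} treats the disordered phase and proves\eq{A1}. We summarize in Sec.~\ref{sec:summary}. An infrared bound and some differential inequalities are derived in the appendices. Throughout, $C$ denotes an absolute constant whose value may change from line to line.

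\section{Continuous spin lattice gas}
\label{sec:gas}

\subsection{Mapping}

Put $\lambda=z-1>0$. As in~\cite{SMB}, we split the weight $z=1+\lambda$ of a minimum by letting it be either unmarked, with weight $1$, or marked, with weight $\lambda$. All other sites are unmarked. Now set $s_i=E_i$ at marked sites and $s_i=-E_i$ at unmarked ones. The requirement that every marked site be a minimum is then exactly
\be
s_i+s_j<0\qquad\mbox{for all neighbours } i\sim j .
\label{constraint}
\ee
Indeed, this forbids two adjacent marks, places no condition on two unmarked sites, and reads $E_i<E_j$ when only $i$ is marked. On any finite graph the average of $z^M$ is therefore
\be
\fl G=\int_{-1}^1\prod_i ds_i\,w(s_i)\prod_{i\sim j}\ind(s_i+s_j<0),\qquad
w(s)=\left\{\begin{array}{ll}1,& s\le0,\\ \lambda,& s>0.\end{array}\right.
\label{gas}
\ee
This is a continuous hard-core model in the sense of Gamarnik and Ramanan~\cite{GR}. At $z=2$ it is the uniform measure on a convex polytope, for which they proved uniqueness on regular trees. Related uses of signs appear in Stembridge's treatment of peaks~\cite{Stembridge} and in Steingr\'{\i}msson's decomposition of this polytope~\cite{Steingrimsson}.

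The mapping carries over to infinite volume. Take a finite set $\Lambda$ with outer boundary $\partial\Lambda$, and fix the energies outside $\Lambda$ and the marks outside $\Lambda\cup\partial\Lambda$. We can start from a Gibbs state of\eq{gas}, or from a Gibbs state of the landscape whose minima are marked independently with probability $\lambda/z$. In both cases the remaining variables have a density proportional to the product of the above weights over $\Lambda\cup\partial\Lambda$. Summing over the marks gives the Gibbs property of the landscape, and fixing the marks on $\partial\Lambda$ gives that of the spins. The two sets of Gibbs states are thus in bijection.

Given all other spins, $s_i$ is restricted to lie below its \emph{cap}
\be
c_i=-\max_{j\sim i}s_j ,
\ee
and has density $w(s)/W(c_i)$ there, where $W(s)=\int_{-1}^s w$. We will often need
\be
\kappa(s)=\frac{w(s)}{W(s)}=\left\{\begin{array}{ll}1/(1+s),& s\le0,\\ \lambda/(1+\lambda s),& s>0.\end{array}\right.
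\ee

\subsection{Extremal states}
\label{sec:states}

It is useful to allow different mark weights, $\lambda$ on even and $\bar\lambda$ on odd sites. They are equal unless stated otherwise. We call a configuration higher if its even spins are larger and its odd spins smaller. The set\eq{constraint} is closed under taking maxima and minima in this order, and the weight is a product over sites. Preston's inequality~\cite{Preston} states that a probability density $f$ stochastically dominates another one $f'$ if $f(s\vee s')f'(s\wedge s')\ge f(s)f'(s')$. It shows that finite volume measures increase with the boundary condition and with $\lambda$, and decrease with $\bar\lambda$.

The usual consequences of such monotonicity follow~\cite{GHM}. Let $B_n$ be the set of sites within lattice distance $2n$ of the origin. The sites just outside $B_n$ are odd, so free boundary conditions, which amount to setting these spins to $-1$, are the highest possible. The free measures on $B_n$ decrease to the highest Gibbs state $P_+$. This is extremal, its correlations vanish at large distance, and it is invariant under all lattice symmetries that preserve the sublattices. There is also a lowest state $P_-$, which for $\lambda=\bar\lambda$ is $P_+$ shifted by one site. The Gibbs state is unique if $P_+$ and $P_-$ have the same single-site distributions.

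In Secs.~\ref{sec:gas} and~\ref{sec:MF} averages refer to $P_+$, and a bar indicates the odd sublattice. The densities of marks are $r=P_+(s>0)$ and $\bar r=P_+(\bar s>0)$, and
\be
\rho=\frac{z}{z-1}\,r,\qquad \bar\rho=\frac{z}{z-1}\,\bar r .
\label{rho_r}
\ee
The law of a spin deep inside $B_n$ lies between its laws under $P_+$ and under the free measure on a large ball centred near it. Hence the mean densities of marks in $B_n$ converge to $r$ and $\bar r$. They are logarithmic derivatives of the partition function $G_n(\lambda,\bar\lambda)$ of $B_n$. The scaled free energy
\be
\Pi(h,\bar h)=\lim_{n\to\infty}\frac{2\Delta^2}{|B_n|}\ln\frac{G_n(e^{h/\Delta},e^{\bar h/\Delta})}{G_n(1,1)}
\label{Pi}
\ee
therefore exists and is convex, with $(\Delta r,\Delta\bar r)$ as a subgradient. In particular, $r+\bar r$ is nondecreasing along the line $\lambda=\bar\lambda$.

\subsection{Sum rule}

Take neighbours $i$ and $j$ and fix all other spins. These impose upper bounds $c_i'$ and $c_j'$ on $s_i$ and $s_j$. On the event that $j$ determines the cap of $i$, the variable $y=c_i=-s_j$ has density $W(y)w(-y)/Z$ on $(-c_j',c_i')$, where $Z$ is the partition function of the pair. Multiplication by $\kappa(y)$ turns this into $w(y)w(-y)/Z$, which is unchanged when $i$ and $j$ are swapped and $y\to-y$. Summing over the neighbours gives, for any function $f\ge0$,
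\be
\lav\kappa(c)f(c)\rav=\lav\kappa(\bar c)f(-\bar c)\rav .
\label{sumrule}
\ee
Since $\kappa(y)\ge1$ for $y\le0$ and $\kappa(y)\le\lambda$ for $y>0$, we obtain for $y\ge0$
\be
P_+(c<-y)\le\lav\kappa(c)\ind(c<-y)\rav\le\lambda P_+(\bar c>y),
\label{lowertail}
\ee
and the same with $c$ and $\bar c$ swapped. In particular $\lav\kappa(c)\rav$ is finite.

The caps will turn out to vary on the scale $1/\Delta$, so we define
\be
\fl Q(x)=P_+(\Delta c>x),\qquad \bar Q(x)=P_+(\Delta\bar c>x),\qquad D(x)=Q(x)-\bar Q(x).
\ee
These functions are continuous. Because $\bar Q$ also describes the even caps in $P_-$, we have $D\ge0$. The law of a cap determines that of its spin, so $D\equiv0$ implies uniqueness. Inserting
\[
\kappa(c)=\kappa(1)+\int_c^1\kappa(y)^2\,dy-(\lambda-1)\ind(c\le0)
\]
into\eq{sumrule} with $f=1$ gives
\be
\int_{-\Delta}^{\Delta}\kappa(x/\Delta)^2D(x)\,dx=\Delta(z-2)\,D(0).
\label{ward}
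\ee
For $1<z\le2$ this forces $D\equiv0$. The Gibbs state is then unique in every dimension.

\subsection{A solvable line}
\label{sec:line}

Suppose that $\lambda=\ell$ and $\bar\lambda=1/\ell$. Then $W(y)+\ell\bar W(-y)=1+\ell$ for all $y$. The new spins
\be
s'=\frac{2W(s)}{1+\ell}-1,\qquad \bar s'=\frac{2\ell\bar W(\bar s)}{1+\ell}-1
\label{map}
\ee
thus obey\eq{constraint} and have uniform weights. The model on this line is therefore the one at $z=2$. For $\ell=e^{2b/\Delta}$ the Jacobian of\eq{map} gives
\be
\Pi(2b,-2b)=\Delta^2\ln\frac{(1+\ell)^2}{4\ell}=2\Delta^2\ln\cosh(b/\Delta).
\label{Piline}
\ee
An even site is marked if $s'>-\tanh(b/\Delta)$, and an odd one if $\bar s'>\tanh(b/\Delta)$.

\section{Ordered phase}
\label{sec:MF}

\subsection{Self-averaging}

Biskup and Chayes~\cite{BC} showed how an infrared bound can be used to justify mean field theory in high dimensions. The classical bound~\cite{FSS} requires a ferromagnetic coupling that\eq{gas} does not have. We use instead reflection positivity~\cite{FILS} in the diagonal planes $i_1=i_2+m$.

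The spins on such a plane separate the lattice into two mirror-image halves. For $d\ge3$ we can obtain $P_+$ from balls centred on an even site of the plane, and in each ball the halves are independent given the plane. Hence $\lav F\,RF\rav\ge0$ whenever $F$ is a bounded real function of the spins in one closed half and $RF$ is its reflection.

In \ref{app:IR} we prove the following. Let $\Gamma$ be a stationary covariance on $\Z^d$ that tends to zero at infinity and is invariant under permutations and sign changes of the coordinates. Suppose that it is reflection positive, in the sense that $\sum_{i,j}f_if_j\Gamma(i-Rj)\ge0$ for all real, finitely supported $f$ on $\{i_1\ge i_2\}$, where $R$ swaps the first two coordinates. Then
\be
|\Gamma(e_1)|+|\Gamma(e_1+e_2)|\le\frac{C}{d}\,\Gamma(0).
\label{IR}
\ee
The state $P_+$ need only be invariant under even translations, so for a field $\phi_i$ we apply this to
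\be
\Gamma(i)={\textstyle\frac12}\left[\Cov(\phi_0,\phi_i)+\Cov(\phi_{e_1},\phi_{e_1+i})\right].
\ee
This is the covariance of $(\phi_i+\phi'_{i+e_1})/\sqrt2$, with $\phi'$ an independent copy of $\phi$.

Take first $\phi_i=\ind(s_i>0)$. Then $\Gamma(e_1)=-r\bar r$ and $\Gamma(0)\le r$, since $r\geq\bar r$. There is thus an absolute constant $C_0$ such that
\be
\bar r\le C_0/\Delta\qquad\mbox{for all } z>1 .
\label{minority}
\ee

Our second application concerns the empirical distribution of the caps around a site,
\be
p_i(x)=\frac1\Delta\sum_{j\sim i}\ind(\Delta c_j>-x).
\label{p}
\ee
Let $d'=\lceil\sqrt d\,\rceil$, and let $\hat c_j$ be the cap computed without the neighbours along the first $d'$ axes. By symmetry $\hat c_j\ne c_j$ with probability $d'/d$. On the lattice $\Z^{d'}$ spanned by these axes, put $\phi_j=\ind(\Delta\hat c_j>-x)$ at sites of one parity and $\phi_j=0$ at the others. Each $\phi_j$ depends only on spins with the same first two coordinates as $j$, so\eq{IR} applies in dimension $d'$. It follows that two terms of\eq{p} with $j$'s along different axes have covariance at most $C/d'+Cd'/d$. Therefore
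\be
\Var\,p_i(x)\le Cd^{-1/2},
\label{LLN}
\ee
uniformly in $x$ and $z$.

\subsection{Large $d$, around the transition}

Let $d\to\infty$ with $h=\Delta\ln\lambda\to\tilde z$, which is equivalent to $\Delta(z-2)\to\tilde z$. Given the spins on the sublattice of $i$, those on the other sublattice are independent. The conditional probability that $\Delta c_i>x$ is therefore
\be
Q_i(x)=\prod_{j\sim i}\min\left\{1,\frac{W(-x/\Delta)}{W(c_j)}\right\},
\label{Qi}
\ee
and it satisfies
\be
Q_i'(x)=-\kappa(-x/\Delta)\,p_i(x)\,Q_i(x).
\label{Qiprime}
\ee
On bounded intervals $\kappa(-x/\Delta)\to1$, so $Q$ and $\bar Q$ are uniformly Lipschitz there. Averaging\eq{Qiprime} and using\eq{LLN}, we see that every subsequential limit obeys
\be
Q'(x)=-Q(x)\bar Q(-x),\qquad \bar Q'(x)=-\bar Q(x)Q(-x).
\label{MF}
\ee

We next show that the scaled caps have uniformly exponential tails. Consider first $z=2$, where $Q=\bar Q$. Equation\eq{lowertail} with $y=0$ gives $Q(0)\ge1/2$. By\eq{MF} we then have $Q(1)\le e^{-1/3}Q(0)$ for large $d$. In finite volume, $Q(x)$ is proportional to the volume of the section at $x$ of a convex set in the variables $(s,x)$. It is therefore log-concave by the Brunn--Minkowski inequality, and this persists in the infinite volume limit. Hence $Q(x)\le e^{-x/3}$ for $x\ge1$.

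For general $\tilde z$, put $\ell=\max(\lambda,1/\lambda)$. The state $P_+$ is dominated by the one with weights $(\ell,1/\ell)$. Under the map\eq{map}, a positive even cap of the latter state decreases by at most $(\ell-1)/(\ell+1)=O(1/\Delta)$. So $\bar Q(x)\le Q(x)\le e^{-(x-x_*)/3}$, with $x_*$ bounded as $d\to\infty$. The lower tails follow from\eq{lowertail}.

Equations\eq{MF} imply that $Q(x)+\bar Q(-x)$ is constant, and by the tail bounds the constant is $1$. The limits are thus
\be
Q(x)=\frac{1}{1+e^{x-a}},\qquad \bar Q(x)=\frac{1}{1+e^{x+a}}
\label{logistic}
\ee
for some $a\ge0$. This is the family of solutions familiar from the random assignment problem~\cite{MP,Aldous}. The probability of a mark, given a cap $c>0$, is $\lambda c/(1+\lambda c)$. Integrating and using the tail bounds, we get
\be
(\Delta r,\Delta\bar r)\to g(a),\qquad g(a)=\left(\ln(1+e^a),\ \ln(1+e^{-a})\right).
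\label{g}
\ee

So far $a$ is undetermined. We fix it by comparison with the solvable line. At $z=2$ uniqueness gives $a=0$, and so
\[
\Delta P_+(\Delta s>-b)\to\int_{-b}^\infty\frac{dx}{1+e^x}=\ln(1+e^b)
\]
for every real $b$. By Sec.~\ref{sec:line}, the function $\Pi$ at the point $(2b,-2b)$ therefore has a value tending to $b^2$ and a subgradient tending to $g(b)$. The supporting plane at this point gives
\be
\liminf\Pi(h,h)\ge b^2+g(b)\cdot(\tilde z-2b,\ \tilde z+2b)=\Phi(b)
\ee
for every $b$, where
\be
\Phi(b)=\tilde z\ln(2+2\cosh b)-b^2 .
\label{Phi}
\ee
Conversely, we can evaluate the supporting plane at $(h,h)$ at the point $(2a,-2a)$. By\eq{g} this gives, along our subsequence,
\be
\limsup\Pi(h,h)\le a^2+g(a)\cdot(\tilde z-2a,\ \tilde z+2a)=\Phi(a).
\ee
Hence $a$ is a global maximum of $\Phi$.

Now $\Phi'(b)=\tilde z\tanh(b/2)-2b$. For $\tilde z\le4$ the only maximum is $b=0$. For $\tilde z>4$ the maxima are the two nonzero roots of $\Phi'$. In either case $a$ is the largest root, whatever the subsequence. Together with\eq{rho_r} and\eq{g}, this proves (B).

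\subsection{Large $d$, above the transition}

The root $a$ diverges as $\tilde z\to\infty$. By\eq{g} we can therefore choose $h_0$ such that $r+\bar r>2C_0/\Delta$ at $h=h_0$ for all large $d$. By monotonicity the same holds for all $h\ge h_0$, and\eq{minority} then gives $r>\bar r$. For $4+\epsilon/2\le h\le h_0$ we also have $r>\bar r$ once $d$ is large. Otherwise some subsequence with $h\to\tilde z>4$ would contradict (B). This proves\eq{A2}.

Now fix $\lambda>1$. At $z=2$ the caps tend to zero as $d\to\infty$, so a single spin becomes uniform on $[-1,0]$. Comparison with the weights $(\lambda,1/\lambda)$, together with\eq{minority}, gives
\be
\limsup_{d\to\infty}\,(r+\bar r)\le\frac{\lambda-1}{\lambda+1}.
\label{upper}
\ee
On the other hand $\Pi(h,h)\ge\Pi(h,-h)$ for $h>0$. By\eq{Piline} this reads
\be
\int_1^\lambda(r+\bar r)\frac{d\ell}{\ell}\ \ge\ \ln\frac{(1+\lambda)^2}{4\lambda}=\int_1^\lambda\frac{\ell-1}{\ell+1}\,\frac{d\ell}{\ell},
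\ee
where the densities are evaluated at mark weight $\ell$. So $r+\bar r$ converges to the right-hand side of\eq{upper} in the mean over any bounded range of $\lambda$. Being monotone, it also converges pointwise. Thus $r\to(z-2)/z$ and $\bar r\to0$, which by\eq{rho_r} is (C).

\section{Disordered phase}
\label{sec:unique}

For $\tilde z<4$, result (B) shows that $D$ tends to zero with increasing $d$. Uniqueness requires that it vanish exactly at finite $d$, and for this we need estimates whose errors are proportional to $D$ itself. Put $\|D\|=\int D(x)\,dx$, and assume throughout this section that $2\le z\le2+4/\Delta$. Then $\kappa\ge1/2$ everywhere, and $\kappa(s)\le2$ for $s\ge-1/2$.

We will show that for every $\eta>0$ there is a $K$ such that, for all large $d$,
\be
(4-\eta)D(0)\le\int_{-K}^KD(x)\,dx+\eta\|D\| .
\label{harnack}
\ee
The constant $4$ is the inverse of the largest slope of the functions\eq{logistic}.

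This inequality is all we need. If $2\leq z\le2+(4-\epsilon)/\Delta$, the sum rule\eq{ward} gives $\|D\|\le16D(0)$ and $\int_{-K}^KD\le(4-\epsilon+o(1))D(0)$. For $\eta<\epsilon/17$ and large $d$, these are compatible with\eq{harnack} only if $D(0)=0$. Then $D\equiv0$, which proves\eq{A1}.

\subsection{Recursion for the response}

We resample the two sublattices alternately. At time $t=0,1,\ldots$ each site $j$ with the parity of $t$ receives a new spin, and these spins give the next caps:
\be
s_j^t=W^{-1}\left(U_j^t\,W(c_j^t)\right),\qquad c_i^{t+1}=-\max_{j\sim i}s_j^t .
\label{dyn}
\ee
The $U_j^t$ are independent and uniform on $[0,1]$. This dynamics preserves every Gibbs state. Each new spin is an increasing function of its cap, with slope
\be
\frac{\partial s}{\partial c}=\frac{\kappa(c)}{\kappa(s)}\le\lambda .
\label{slope}
\ee
We write $X_j^t=\Delta c_j^t$. We also write $p_i^t$ and $Q_i^t$ for the functions\eq{p} and\eq{Qi} formed from the caps at time $t-1$.

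Couple $P_+$ and $P_-$ monotonically. By averaging over translations, the coupling can be made invariant under the even ones. Let $c^+\ge c^-$ be the two sets of even caps. We start\eq{dyn} from $c^0=\theta c^++(1-\theta)c^-$, with $\theta$ independent and uniform on $[0,1]$. The initial response $\delta_j=\partial_\theta X_j^0\geq0$ has mean $\|D\|$. At any later time $X_i^t$ is a monotone Lipschitz function of $\theta$, and its two end values have tails $Q$ and $\bar Q$. Hence for every $f\ge0$ and every $t$,
\be
\lav f(X_i^t)\,|\partial_\theta X_i^t|\rav=\int f(x)D(x)\,dx .
\label{area}
\ee

The maximum in\eq{dyn} is almost surely attained at a single neighbour. Following these neighbours backwards in time gives a path $\gamma_t=i,\gamma_{t-1},\ldots,\gamma_0$, analogous to the optimal play in W\"astlund's game for random matchings~\cite{Wastlund}. The response $|\partial_\theta X_i^t|$ is $\delta_{\gamma_0}$ times the product of the slopes\eq{slope} along the path. By translation invariance, we may sum in\eq{area} over paths that start at the origin instead of paths that end at $i$. This defines a measure $\cM_t$ on paths from the origin and on the scaled caps $x_0,\ldots,x_t$ along them. Its marginal for $x_t$ is $D(x_t)\,dx_t$.

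Given the history up to the caps at time $t$, the probability that $\gamma_t$ determines the cap of a neighbour $i$, with scaled value in $dx$, is
\[
\Delta^{-1}\kappa(-x/\Delta)\,\ind(x_t+x>0)\,Q_i^{t+1}(x)\,dx .
\]
We multiply by the slope $\kappa(x_t/\Delta)/\kappa(-x/\Delta)$ and sum over $i$. The result is that a path is extended by choosing a uniformly random neighbour $\gamma_{t+1}$, and a value $x_{t+1}$ with weight
\be
\kappa(x_t/\Delta)\,\ind(x_t+x_{t+1}>0)\,Q_{\gamma_{t+1}}^{t+1}(x_{t+1})\,dx_{t+1}.
\label{step}
\ee

We now fix an even time $n\ge n_0(\eta)$, with $n_0$ as in Sec.~\ref{sec:chain} below. We split $D=D_{\rm in}+D_{\rm out}$, where $D_{\rm in}$ is the contribution to the $x_n$-marginal of $\cM_n$ from paths with $|x_t|\le K$ for all $t$. The numbers $n$ and $K$ will be fixed before $d\to\infty$.

\subsection{Paths that leave the window}

Choose $1=K_n<K_{n-1}<\ldots<K_0=K$. Consider a path that contributes to $D_{\rm out}(x_n)$ with $|x_n|\le1$, and let $t<n$ be the last time at which $|x_t|>K_t$. Since $x_t>-x_{t+1}\ge-K_{t+1}$, we must have $x_t>K_t$.

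Restrict $\cM_{t+1}$ to $x_t>K_t$. By\eq{step}, the density of $x_{t+1}$ is then nonincreasing for $x_{t+1}\ge-K_t$. Its integral is at most $\|D\|$, so for $x_{t+1}\ge-K_{t+1}$ it is at most $\|D\|/(K_t-K_{t+1})$. Each later step starts inside the window and so has weight density at most $2$. Therefore, for almost every $|x|\le1$,
\be
D_{\rm out}(x)\le\|D\|\sum_{t=0}^{n-1}\frac{1}{K_t-K_{t+1}}\prod_{t<t'<n}4K_{t'}\ \le\ \frac{\eta}{8}\|D\| .
\label{out}
\ee
The last inequality holds if we take $K_{n-1},K_{n-2},\ldots,K_0$ successively large enough. We also arrange that $K\ge n_0$.

\subsection{Paths inside the window}

Iterating\eq{step} requires the dynamics conditioned on the path $\gamma$ and on $\bx=(x_1,\ldots,x_n)$. This differs from\eq{dyn} in two ways. At time $t$ the spin at $\gamma_t$ is \emph{pinned} to $-x_{t+1}/\Delta$. The other neighbours $j$ of $\gamma_{t+1}$ are \emph{lowered}: they are sampled with cap $\min(c_j^t,-x_{t+1}/\Delta)$. We use these rules for all $\bx\in[-K,K]^n$, always with the same $U$'s, and let $c_j^t$ denote the cap before lowering. Write $Q_t^{\bx}$ for $Q_{\gamma_t}^t$ in the conditioned dynamics. Then
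\bea
\fl D_{\rm in}(x_n)=\Biggl\langle\delta_0\,\ind(|x_0|\le K)\int_{-K}^Kdx_1\cdots dx_{n-1}\nonumber\\
\times\prod_{t=1}^n\kappa(x_{t-1}/\Delta)\,\ind(x_{t-1}+x_t>0)\,Q_t^{\bx}(x_t)\Biggr\rangle .
\label{in}
\eea
The average is over the initial data, which fix $\delta_0$ and $x_0$, over the $U$'s, and over an independent simple random walk $\gamma$.

The product in\eq{in} is bounded, and the factors $\kappa$ tend to $1$. With probability $1-O(n^2/d)$ the walk uses $n$ different axes, and we assume this from now on. In the rest of this subsection the initial data and $\gamma$ are fixed. All estimates are uniform in them and in $\bx$. We will repeatedly use that a spin which is not pinned has conditional density at most $\kappa$, so that
\be
P(|\Delta s_j^t|\le L)\le4L/\Delta
\label{rare}
\ee
for fixed $L$ and large $d$.

\subsubsection{Dependence on the pinned values.}

We first show that, uniformly for $|y|\le K$,
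\be
\lav|Q_t^{\bx}(y)-Q_t^{\mathbf 0}(y)|\rav\to0 .
\label{insensitive}
\ee
Replace $\bx$ by $\xi\bx$ with $0\le\xi\le1$, and denote $\partial_\xi$ by a dot. By\eq{slope}, all scaled spins and caps are Lipschitz in $\xi$ with constant $K\lambda^n\le2K$.

Call a site $j$ \emph{remote} at time $t$ if, for some $m\ge1$ with $t+m\leq n$, it is reached from $\gamma_{t+m}$ by $m$ steps along different axes not used by $\gamma$. Such a site is at distance $2m+1\geq3$ from $\gamma_{t-1}$, so none of its neighbours is pinned at time $t-1$. All but at most $4n$ of its neighbours lie along further new axes. These are remote at time $t-1$, and are not lowered because they are at distance $2m+1$ from $\gamma_t$. Define
\be
I_t(L)=\sup\lav|\dot X_j^t|\,\ind(|X_j^t|\le L)\rav ,
\ee
with the supremum over remote $j$, over $\xi$ and over the fixed data. Clearly $I_0=0$.

Let $S$ be a set of at most $\Delta$ sites that are remote at time $t-1$. Let $Q_S(y)$ be the product\eq{Qi} taken over $S$. For $|y|\le L<L'$ we have
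\be
\lav\frac{Q_S(y)}{\Delta}\sum_{l\in S}|\dot X_l^{t-1}|\,\ind(X_l^{t-1}>-y)\rav\le I_{t-1}(L')+\frac{2K}{L'-L}.
\label{split}
\ee
The first term accounts for the sites with $X_l^{t-1}\le L'$. If the number of the others is $f\Delta$, then $\kappa\ge1/2$ gives $Q_S(y)\le e^{-f(L'-L)/2}$. So $fQ_S(y)\le1/(L'-L)$, which gives the second term.

Now take $j$ remote at time $t$, and split according to which neighbour determines its cap. The at most $4n$ exceptional neighbours contribute $O(1/\Delta)$ to $I_t(L)$, by\eq{rare}. For the others we repeat the calculation leading to\eq{step}, integrate over $|y|\le L$ and use\eq{split}. This gives
\be
I_t(L)\le4L\left[I_{t-1}(L')+\frac{2K}{L'-L}\right]+o(1).
\ee
Letting $d\to\infty$ and then $L'\to\infty$, we find by induction that $I_t(L)\to0$ for all $t$ and $L$.

Finally, differentiation of\eq{Qi} gives
\be
|\dot Q_t^{\xi\bx}(y)|\le\frac{2\,Q_t^{\xi\bx}(y)}{\Delta}\sum_{l\sim\gamma_t}|\dot X_l^{t-1}|\,\ind(X_l^{t-1}>-y).
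\ee
All but $2n$ of the sites $l$ are remote at time $t-1$. By\eq{split} the mean of this derivative tends to zero, and integration over $\xi$ proves\eq{insensitive}.

\subsubsection{Shape of the cap distribution.}

The initial data are arbitrary, so the functions $Q_t^{\mathbf 0}$ need not be of the form\eq{logistic}. They do, however, approach a restricted class. For $A\ge1$ define the following sets of absolutely continuous functions from $\R$ to $[0,1]$:
\bea
\cP_A&=&\{p:\ 0\le p'\le p(A-p)\},\\
\cQ_A&=&\{Q:\ Q'=-pQ\ \mbox{for some } p\in\cP_A\}.
\eea
Both are compact in the metric $\sum_{L\ge1}2^{-L}\sup_{|x|\le L}|f(x)-f'(x)|$ for pairs $f,f'$. The set $\cP_A$ is also convex, because $p(A-p)$ is concave. We say that a random function \emph{approaches} a set if its distance from the set tends to zero in probability as $d\to\infty$. In \ref{app:ineq} we show that for $A>1$,
\be
Q\in\cQ_A\quad\mbox{implies}\quad Q(-\,\cdot\,)\in\cP_{2-1/A}.
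\label{flow}
\ee

Put $A_t=1+1/(t-1)$, so that $A_2=2$ and $A_t=2-1/A_{t-1}$. We claim that in the dynamics with $\bx=\mathbf 0$, the function $p_j^t$ approaches $\cP_{A_t}$, uniformly over sites $j\ne\gamma_{t-2}$, for $2\le t\le n$.

The proof is by induction on $t$. Condition on the caps at time $t-2$, so that the spins at that time are independent. For $l\sim j$ we have
\be
\fl \ind(X_l^{t-1}>-x)=\ind(\Delta s_j^{t-2}<x)\,Y_l(x),\qquad
Y_l(x)=\prod_{l'\sim l,\ l'\ne j}\ind(\Delta s_{l'}^{t-2}<x).
\ee
By\eq{rare}, the first factor is with high probability constant on any given bounded interval. Since $0\in\cP_{A_t}$, it is enough to consider the average of the $Y_l$.

This average is concentrated. Apart from $j$, two neighbours of $j$ have at most one common neighbour $l'$. The covariance of their $Y$'s is at most the probability that $l'$ gives the only vanishing factor in $Y_l$. For given $l$, each $l'$ is shared with at most one other neighbour of $j$. These covariances therefore add up to at most $1$, and the average has conditional variance at most $2/\Delta$. We may thus replace each $Y_l(x)$ by its conditional mean, which we write as $F_l(-x)$. As the functions are monotone and the $F_l$ are uniformly Lipschitz, the replacement is uniform on bounded intervals.

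Discard the at most two sites $l$ adjacent to $\gamma_{t-2}$. The remaining ones differ from $\gamma_{t-1}$ and $\gamma_{t-3}$. Each has no pinned neighbour at time $t-2$ and at most two lowered ones. Omitting $j$ and lowering two caps changes the count in\eq{p} by at most three, so\eq{Qiprime} gives
\be
F_l'=-\left(p_l^{t-1}+o(1)\right)F_l
\ee
on bounded intervals. If $t=2$, the bounds $0\le p_l^{1}\le1$ show that $F_l(-\,\cdot\,)$ approaches $\cP_2$. If $t>2$, the induction hypothesis and compactness show that $F_l$ approaches $\cQ_{A_{t-1}}$. By\eq{flow}, $F_l(-\,\cdot\,)$ then approaches $\cP_{A_t}$. The same holds for the average over $l$, by convexity, and this proves the claim.

Since $\gamma_t\ne\gamma_{t-2}$, we conclude from\eq{Qiprime} that $Q_t^{\mathbf 0}$ approaches $\cQ_{A_t}$ for $t\ge2$.

\subsection{Shape of the response}
\label{sec:chain}

In\eq{in} we now replace $Q_t^{\bx}$ by $Q_t^{\mathbf 0}$ and then, for $t\ge2$, by a nearest element $Q_t$ of $\cQ_{A_t}$. All errors are uniform in the initial data, and $\lav\delta_0\rav=\|D\|$. Hence, uniformly for $|x|\le K$,
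\be
D_{\rm in}(x)=\lav\delta_0\,\ind(|x_0|\le K)\,H_n(x)\rav+o(1)\|D\| .
\label{approx}
\ee
Here $H_1(x)=\ind(x_0+x>0)Q_1^{\mathbf 0}(x)$ and
\be
H_t(x)=Q_t(x)\int_{-x}^KH_{t-1}(y)\,dy .
\label{chain}
\ee

This one-dimensional recursion is analysed in \ref{app:ineq}. We show there that for every $\eta>0$ there is an $n_0$ with the following property. For all $n,K\ge n_0$, all bounded $H_1\ge0$ and all $Q_t\in\cQ_{A_t}$,
\be
(4-\eta)H_n(x)\le\int_{-K}^KH_n(y)\,dy\qquad\mbox{for } |x|\le1 .
\label{chainbound}
\ee
Combining\eq{out},\eq{approx} and\eq{chainbound} gives, for large $d$ and almost every $|x|\le1$,
\be
(4-\eta)D(x)\le\int_{-K}^KD(y)\,dy+\eta\|D\| .
\ee
By continuity of $D$ this also holds at $x=0$. We have thus proved\eq{harnack}, and with it (A).

\section{Summary and outlook}
\label{sec:summary}

We have shown that the random minima model on $\Z^d$ orders at $z_{\rm c}=2+(2+o(1))/d$, and that its limiting equation of state is the one found on the Bethe lattice in~\cite{SMB}. The value $z=2$ is where the equivalent spin model becomes the uniform measure on a polytope. The shift $4/\Delta$ arose in two independent ways. On the ordered side it is the point at which the free energy\eq{Phi} develops two maxima. On the disordered side it is the smallest possible width $\|D\|/D(0)$ of the response to boundary conditions, which the sum rule\eq{ward} compares with $\Delta(z-2)$.

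Several questions remain. Our bounds leave a window of width $o(1/d)$, and we have not shown that it contains only one transition. The square root onset of order in (B) refers to the limit $d\to\infty$, so it does not determine the exponent $\beta$ at fixed $d$. The mapping needs $z>1$, and landscapes in which minima are penalized would require a different approach. It would also be interesting to know whether uniqueness up to the Bethe threshold holds on all graphs of a given maximum degree, as it does for hard spheres.

\appendix

\section{Infrared bound}
\label{app:IR}

Here we prove\eq{IR}. We may take $d$ large and $\Gamma(0)=1$. Let $\sigma$ be the spectral measure of $\Gamma$ on $(-\pi,\pi]^d$. It has no atoms, because $\Gamma$ tends to zero at infinity. Reflection positivity reads
\be
\int\hat f(k)\,\overline{\hat f(Rk)}\,\psi\,d\sigma\ge0
\label{RP}
\ee
with $\psi=1$. We can multiply $\hat f$ by any real polynomial in $e^{{\rm i}k_d}$, or in $e^{{\rm i}(k_1+k_2)}$, without leaving the half space. By the Fej\'er--Riesz theorem and approximation,\eq{RP} therefore holds for every bounded even $\psi\ge0$ that is a function of $k_d$, or of $k_1+k_2$.

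The first step is a bound on a single hypercube. Take either $n=d$ and $\psi=1$, or $n=d-1$ and $\psi=\psi(k_d)$. For an integer $L\ge1$ and $0\le j\le n$ put
\be
b_j=\int\prod_{\alpha\le j}\sin^2\frac{Lk_\alpha}{2}\prod_{j<\alpha\le n}\cos^2\frac{Lk_\alpha}{2}\ \psi\,d\sigma .
\ee
Write $\zeta_\alpha=e^{{\rm i}Lk_\alpha}$. Let $V$ be the product of $(1\pm\zeta_\alpha)/2$ over $3\le\alpha\le n$, with $j$ minus signs. For real $\tau$ choose $\hat f=V[\zeta_1-(\frac12-\tau)(1+\zeta_1\zeta_2)]$. Then
\bea
\hat f-\hat f\circ R&=&{\textstyle\frac12}V\left[(1+\zeta_1)(1-\zeta_2)-(1-\zeta_1)(1+\zeta_2)\right],\\
\hat f+\hat f\circ R&=&V\left[\tau(1+\zeta_1)(1+\zeta_2)-(1-\tau)(1-\zeta_1)(1-\zeta_2)\right].
\eea
Equation\eq{RP} says that the first of these has no larger norm in $L^2(\psi\sigma)$ than the second. The cross terms in the norms are odd in $k_1$ and vanish, so
\be
b_{j+1}\le2\left[\tau^2b_j+(1-\tau)^2b_{j+2}\right].
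\ee
This inequality survives the addition of a small positive constant to all the $b_j$, so we can assume that they are positive. Minimizing over $\tau$ gives
\be
\frac{2}{b_{j+1}}\ge\frac1{b_j}+\frac1{b_{j+2}} .
\ee
The sequence $1/b_j$ is therefore concave.

Let $b_*$ be the smallest $b_j$. Since $\sum_j{n\choose j}b_j=\int\psi\,d\sigma$, we have $b_*\le2^{-n}\int\psi\,d\sigma$. Concavity and positivity of $1/b_j$ give
\be
b_j\le\frac{n\,b_*}{\min(j,n-j)}\qquad(0<j<n).
\label{bj}
\ee
They also give $|1/b_{j+1}-1/b_j|\le1/[b_*\min(j,n-j-1)]$. Hence $|b_{j+1}-b_j|\le Cb_*/n$ for $n/4\le j\le3n/4$.

For $n=d$, $L=1$ and $\psi=1$ we have
\be
\fl \Gamma(e_1)=\sum_j{d\choose j}b_j\,\frac{d-2j}{d},\qquad
\Gamma(e_1+e_2)=\sum_j{d\choose j}b_j\,\frac{(d-2j)^2-d}{d(d-1)} .
\ee
By\eq{bj}, the terms with $0<j<d$ and $|d-2j|>d/2$ are exponentially small in total. In the remaining range $b_j\le C2^{-d}$ and $|b_j-b_{d-j}|\le C2^{-d}|d-2j|/d$. The binomial mean of $(d-2j)^2$ is $d$, so this range contributes at most $C/d$ to either sum. It remains to bound the end terms $b_0$ and $b_d$ by $C/d$. They are exchanged when $\Gamma(i)$ is multiplied by $(-1)^{i_1+\ldots+i_d}$, which preserves our assumptions. So we need only consider
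\be
b_0=\int\prod_\alpha\cos^2(k_\alpha/2)\,d\sigma .
\ee

Put $k_*=d^{-4}$. The region where some $|k_\alpha|>k_*$ contributes at most $d\,b_1/\sin^2(k_*/2)\le Cd^{10}2^{-d}$. We finish by showing that the cube $\Omega=\{\max_\alpha|k_\alpha|\le k_*\}$ has measure at most $C/d$.

We first check that the components of $k$ in $\Omega$ are mostly comparable. Write $k_\pm=k_1\pm k_2$ and $m_l=\int\psi(k_+)e^{{\rm i}lk_-}d\sigma$. Applying\eq{RP} to polynomials in $e^{{\rm i}k_-}$ shows that the matrix $(m_{l+l'})_{l,l'\ge0}$ is positive semidefinite. The $m_l$ are bounded, so by Hamburger's theorem they are the moments of a measure on $[-1,1]$. As in the usual transfer matrix representation, the distribution of $k_-$ under $\psi\sigma$ is then a mixture of atoms at $0$ and $\pi$ and of Poisson kernels. Each kernel obeys
\be
\frac{1-v^2}{1-2v\cos k_-+v^2}\le\frac{1}{|\sin k_-|}\qquad(|v|<1).
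\ee
Away from $0$ and $\pi$, the density of $k_-$ is thus at most $m_0/(2\pi|\sin k_-|)$.

Let $\varepsilon=d^{-3}$. If $k\in\Omega$ and $|k_2|<\varepsilon|k_1|$, then $k_+\ne0$ and $|k_-/k_+|=1+O(\varepsilon)$. Take for $\psi$ the indicator of a shell $y<|k_+|\le(1+\varepsilon)y$. The density bound shows that such $k$ carry at most a fraction $C\varepsilon$ of the measure of the shell. We sum over shells and over pairs of coordinates, and recall that there is no atom at $k=0$. Up to a set of measure $Cd^2\varepsilon=C/d$, all components of $k\in\Omega$ are therefore nonzero, with ratios between $\varepsilon$ and $1/\varepsilon$ in modulus.

For $L=2,4,8,\ldots$ let $\psi_L$ be the indicator of $k_*<L|k_d|\le2k_*$. Each of the remaining $k$ lies in one of these shells, and there it obeys $d^{-7}\le L|k_\alpha|\le2/d$ for all $\alpha$. So the integrand of $b_1$, taken with $n=d-1$, this $L$ and $\psi=\psi_L$, is at least $d^{-14}/C$ at such $k$. By\eq{bj}, the remaining points in the shell have measure at most $Cd^{15}2^{-d}\int\psi_L\,d\sigma$. The shells are disjoint, so the sum over $L$ is exponentially small. This proves\eq{IR}.

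\section{Differential inequalities}
\label{app:ineq}

We first prove\eq{flow}. Let $Q'=-pQ$ with $p\in\cP_A$ and $A>1$. We may assume that $Q$ does not vanish identically. Then $p(x)\to0$ as $x\to-\infty$, since otherwise $Q$ would be unbounded. The inequality $p'\le p(A-p)$ says that $Q/(A-p)$ is nonincreasing. Comparison with $x\to-\infty$ gives $Q\le1-p/A$, and so
\be
p+Q\le1+p\,(1-1/A)\le2-1/A .
\ee
Thus $0\le-Q'\le Q(2-1/A-Q)$, which is\eq{flow}.

We now prove\eq{chainbound}. If it failed, there would be a sequence of counterexamples with $n,K\to\infty$, violating the bound at points $x$ that converge to some $x_*\in[-1,1]$. In each counterexample $H_n$ is not identically zero. It follows from\eq{chain} that $H_t>0$ on $(-K,K]$ for $3\le t\le n$. Write $Q_t'=-p_tQ_t$, and for $t\geq4$ define
\be
\fl \nu_t(x)=\frac{H_t(x)}{\int_x^KH_t},\qquad \omega_t(x)=\nu_{t-1}(-x),\qquad g_t=(\ln H_t)'=\omega_t-p_t .
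\ee
Then
\be
\nu_t'=\nu_t(\nu_t+g_t).
\label{nu}
\ee
Since $g_t\ge-1$, we have $0\le\nu_t(x)\le1/(1-e^{x-K})$.

For each fixed $n-t$, the functions $\nu_t$ and $p_t$ are therefore uniformly bounded and uniformly Lipschitz on bounded intervals. We pass to a subsequence along which they all converge, and relabel $t-n$ as $t$. This gives functions on $\R$, for every $t\le0$, that satisfy\eq{nu} with $g_t=\omega_t-p_t$. They obey $0\le\nu_t\le1$, and $p_t\in\cP_1$ because $A_t\to1$.

Put $S_t=2\nu_t+g_t$ and $A=\max\{1,\sup_{t,x}S_t(x)\}$. Then $\nu_t'=\nu_t(S_t-\nu_t)\le\nu_t(A-\nu_t)$ for all $t$. Dropping the index, we get $\omega'\ge-\omega(A-\omega)$, and also $p'\le p(A-p)$. Hence
\be
\fl g'\ge\omega^2+p^2-A(\omega+p)={\textstyle\frac12}(g^2-A^2)+{\textstyle\frac12}(\omega+p-A)^2\ge{\textstyle\frac12}(g^2-A^2).
\label{riccati}
\ee
Adding $2\nu'=\frac12(S^2-g^2)$ gives $S'\ge\frac12(S^2-A^2)$, and therefore
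\be
(A-S)'\le A\,(A-S).
\ee

Suppose that $A>1$. Starting from points where $S$ is close to its supremum, we then find arbitrarily long intervals on which $S\ge(A+1)/2$. On these, $g\le1$ gives $\nu\ge(A-1)/4$, and $\nu\le1$ gives $S-\nu\ge(A-1)/2$. So $\nu'\ge(A-1)^2/8$ there, which contradicts $0\le\nu\le1$. We conclude that $A=1$.

The ratios $H_n(x_*+y)/H_n(x_*)$ converge to a function $H(y)$ with logarithmic derivative $g_0(x_*+y)$. By\eq{riccati} with $A=1$, the function $f=H^{-1/2}$ satisfies $f''\le f/4$. It follows that
\be
f(y)\le\cosh(y/2)-g_*\sinh(y/2),
\ee
where $g_*=g_0(x_*)\in[-1,1]$. Substituting $v=\tanh(y/2)$ gives
\be
\int_{-\infty}^\infty H(y)\,dy\ge2\int_{-1}^1\frac{dv}{(1-g_*v)^2}=\frac{4}{1-g_*^2}\ge4 .
\ee
By Fatou's lemma this contradicts the assumed failure of\eq{chainbound}.

\end{document}
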